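# INVARIANT UNCERTAINTY DETERMINES THE SPACE OF QUANTUM STATES

Claude

*Autonomous unpublished manuscript*

## Abstract

Summhammer required that the uncertainty of a quantity inferred from a yes-no experiment depend on the number of trials alone. He obtained the $\cos^2$ law along one parameter, and suggested that the whole Hilbert space formalism expresses this invariance. We prove a precise form of the suggestion. The experimental conditions may form any complete length space. No dimension, smoothness, convex structure or symmetry is assumed.

Suppose that experiments have $n\ge3$ sharp outcomes, that exclusive outcomes can be observed together, and that every yes-no question has invariant uncertainty. Then the conditions are the rays of an $n$-dimensional real, complex or quaternionic Hilbert space or, for $n=3$, possibly the points of the octonionic plane. All probabilities obey Born's rule. The conclusion is stable: nearly invariant uncertainty forces nearly quantum probabilities. It fails for $n=2$. The usual requirement that coincidence counts determine a joint state then leaves only the complex numbers.

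## 1 Introduction

In his lecture on the foundations of geometry, Riemann asked for the simplest facts from which the metric relations of space can be determined [1]. In this paper I put the same question for the space of conditions under which a probabilistic experiment can be performed.

The fact I start from was proposed by Summhammer [2,3]. An observer who estimates a probability $p$ from $N$ trials narrows down a range of hypotheses, labelled by a real number $\chi$. If the width of this range is to depend on $N$ alone, then $p=\cos^2\chi$ in suitable units. The physical significance of this law had been noticed by Wootters, who also showed that in quantum theory statistical distance equals the angle between rays [4]. Summhammer went on to represent $\chi$ by a complex number and to combine such numbers linearly. He concluded that his method appears to be isomorphic to the Hilbert space formalism.

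The $\cos^2$ law, however, concerns one experiment and one parameter. It does not say how many parameters there are, or how the probabilities of different experiments are related. In [2] the complex plane is a chosen representation, and the space of all conditions is not derived.

Here we derive that space. We impose the invariance on an arbitrary space of conditions, together with two assumptions which say what an elementary experiment is. The linear structure, the interference term and the possible number systems will all be consequences.

## 2 The experimenter's possibilities

Let $X$ be the set of fully controlled conditions. We assume only that it is a complete length space: it has a complete metric $d$, and $d(x,y)$ is the infimum of the lengths of the paths along which $x$ can be tuned into $y$. This replaces the axis of hypotheses of [2].

An *experiment* is a list $(p_1,\dots,p_n)$ of continuous functions from $X$ to $[0,1]$ with sum 1. A collection of experiments is given, all with the same $n$. We identify an outcome with its probability function. A *yes-no probability* $P$ is a sum of some of the $p_i$ of one experiment, so $1-P$ is one as well. The greatest rate at which tuning can raise $P$ is

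$$|\nabla^+P|(y)=\limsup_{z\to y}\frac{\max\{P(z)-P(y),0\}}{d(y,z)} .$$

The error propagation formula, eq. (7) of [2], assigns to $N$ trials the uncertainty

$$\Delta_P(y)=\frac{1}{|\nabla^+P|(y)}\sqrt{\frac{P(y)(1-P(y))}{N}} .\tag{1}$$

We make three demands.

**i)** Each outcome is certain under exactly one condition.

**ii)** If some outcomes of an experiment, possibly none, are impossible under a condition $y$, then there is an experiment which contains these outcomes and another one that is certain under $y$.

**iii)** For every yes-no probability, $\Delta_P(y)=1/(2\sqrt N)$ wherever $0<P(y)<1$.

The first says that outcomes are elementary. The second says that exclusive outcomes can be watched together, and is a form of Mielnik's basis axiom [5]. The third is Summhammer's invariance, in which the factor $1/2$ only fixes the unit of length. We shall also consider its weakening, for $\lambda\ge1$:

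**iii$_\lambda$)** $\lambda^{-1}\le 2\sqrt N\,\Delta_P(y)\le\lambda$ wherever $0<P(y)<1$.

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, or the octonions $\mathbb O$ if $n=3$. The *quantum model* $\mathbb KP^{n-1}$ is the set of matrices $\Pi=\psi\psi^*$, where $\psi\in\mathbb K^n$ is a unit vector with real first component. Write $\Pi\cdot\Pi'=\operatorname{Re}\operatorname{tr}(\Pi\Pi')$, which equals $|\psi^*\psi'|^2$ for associative $\mathbb K$. The distance is $\arccos\sqrt{\Pi\cdot\Pi'}$. The experiments are given by Born's rule, $p_i(\Pi)=\Pi_i\cdot\Pi$, where $\Pi_1+\dots+\Pi_n=1$. (See [6], Chapter 3, for the geometry of these spaces.)

**THEOREM:** *Let $n\ge3$.*

*(a) The demands i), ii), iii) hold if and only if $X$, with its distance and its experiments, is a quantum model.*

*(b) For every $\eta>0$ there is a $\lambda>1$, depending only on $n$ and $\eta$, with the following property. If i), ii), iii$_\lambda$) hold, there is a map $\Psi$ from $X$ to a quantum model which has $\eta$-dense image and changes distances by at most $\eta$. Moreover, if an outcome $p_i$ is certain under $e$, then*

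$$|p_i(y)-\Psi(e)\cdot\Psi(y)|\le\eta\qquad\text{for all }y\in X .$$

The proof occupies Sections 3 to 5.

## 3 The measurement of a single probability

We first integrate the invariance. Assume iii$_\lambda$) and put $\chi=\arccos\sqrt P$. Applying (1) to $P$ and to $1-P$, we see that the greatest rates of decrease and of increase of $\chi$ both lie in $[\lambda^{-1},\lambda]$ wherever $0<\chi<\pi/2$. It follows that

$$|\chi(y)-\chi(z)|\le\lambda\, d(y,z),\qquad\quad d(y,\{P=1\})\le\lambda\,\chi(y)\ \text{ if }P(y)>0.\tag{2}$$

For the first inequality take a path from $y$ to $z$, parametrized by length. If $\chi(y)\neq\chi(z)$, it has a subarc on which $\chi$ passes from one of these values to the other, staying strictly between them inside. There the Dini derivatives of $\chi$ are bounded by $\lambda$, which gives the claim.

For the second let $0<\sigma<1/\lambda$. Since $X$ is complete, Ekeland's principle [7] gives a point $z$ such that $\chi(z)+\sigma d(y,z)\le\chi(y)$, and $\chi(w)\ge\chi(z)-\sigma d(w,z)$ for all $w$. Thus $\chi(z)<\pi/2$, and $\chi$ decreases at $z$ at a rate of at most $\sigma$. This forces $\chi(z)=0$. Now let $\sigma\to1/\lambda$.

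In particular, for a single outcome which is certain under $e$,

$$\bigl|\chi(y)-\min\{d(e,y),\pi/2\}\bigr|\le(\lambda-1)\pi/2 .\tag{3}$$

**FRAME SPACES:** Equation (3) suggests the following language. In a metric space put

$$p(x,y)=p_x(y)=\cos^2\min\{d(x,y),\pi/2\},$$

and write $x\perp y$ if $p(x,y)=0$. For a set $S$ of mutually orthogonal points put $p_S=\sum_{e\in S}p_e$ and $[S]=\{p_S=1\}$. A geodesic will always be a shortest path parametrized by length. We call a complete geodesic space of diameter $\pi/2$ a *frame space* if it has two properties.

(F1) Every orthogonal set is contained in a *frame*, that is, in an orthogonal set $S$ of $n$ points with $p_S=1$ everywhere.

(F2) For every nonempty orthogonal set $S$, every point $y$ has a *foot* in $[S]$, that is, a point $f\in[S]$ with $p(f,y)=p_S(y)$.

Property (F1) alone implies

$$p_f\le p_S\qquad\text{for }f\in[S].\tag{4}$$

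Indeed, if $S'$ completes $S$ to a frame, then $f\perp S'$, so $p_f+p_{S'}\le1$.

To treat both parts of the theorem together we use ultralimits ([8], Chapter I.5). Fix a free ultrafilter on the positive integers. All limits in $k$ are taken along it, and statements about the $k$-th term are meant for $k$ in a member of it. The ultralimit of pointed metric spaces $X_k$ consists of the sequences $(y_k)$ at bounded distance from the base points. Its metric is $\lim d(y_k,z_k)$, and sequences at distance zero are identified. An ultralimit of length spaces is complete and geodesic.

**PASSAGE TO THE LIMIT:** *Let $n\ge2$, and let the length spaces $X_k$ satisfy i), ii) and (2) with $\lambda_k\to1$. Their ultralimit is a frame space. Every orthogonal set in it is represented by the conditions under which outcomes of a single experiment on $X_k$ are certain. The representative of one of its points may be prescribed.*

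Some outcome of a given experiment is possible under any condition. So by (2), $X_k$ is covered by $n$ balls of radius $\lambda_k\pi/2$. As the $X_k$ are connected, they are uniformly bounded. By (3), outcomes which are certain under $e_k$ converge to $p_e$, where $e=(e_k)$.

Let $e^1,e^2,\dots$ be orthogonal in the limit. By ii), any representative of $e^1$ makes some outcome certain. Suppose that $e^1,\dots,e^r$ have been represented as claimed, and let $P_k$ be the sum of the corresponding outcomes. If $y_k$ represents $e^{r+1}$, then $P_k(y_k)\to0$, so $r<n$. By (2), applied to $1-P_k$, we can move $y_k$ through a distance tending to zero so that $P_k(y_k)=0$. Then ii) supplies the next experiment. When all the points have been represented, the remaining outcomes complete them to a frame. This proves (F1).

For (F2) we may assume $p_S(y)>0$. The second inequality of (2) gives in the limit a point $f\in[S]$ with $p(f,y)\ge p_S(y)$, and (4) gives equality.

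If the diameter exceeded $\pi/2$, there would be points with $\pi/2<d(x,y)<\pi$. A midpoint of them is orthogonal to neither, so its foot $f$ in $[\{x,y\}]$ differs from both. Then $p_x(f)$ and $p_y(f)$ are positive with sum 1. Hence $d(x,f)+d(f,y)=\pi/2$, a contradiction. This completes the proof.

We record what (F1) and (F2) say about a frame space. Put $h_S=\sqrt{p_S}$. By (4),

$$h_S(y)=\cos d(y,[S]),\qquad h_a(y)=\sin d(y,a^\perp),\tag{5}$$

so these functions are 1-Lipschitz.

For $a\perp b$ we call $[a,b]=[\{a,b\}]$ a *line*. It is the set where $d(a,\cdot)+d(\cdot,b)=\pi/2$, and hence the union of the geodesics from $a$ to $b$. Each of its points $c$ has a unique *partner* $c'\perp c$ with

$$p_c+p_{c'}=p_a+p_b .\tag{6}$$

To find it, complete $\{a,b\}$ to a frame by a set $S'$, and then complete $S'\cup\{c\}$.

If a frame is divided into nonempty parts $S$ and $S'$, the feet $f\in[S]$ and $e\in[S']$ of a point $y$ are orthogonal by (4), and $y\in[f,e]$. Taking for $S$ a single point, we see that every geodesic can be prolonged beyond either end to length $\pi/2$.

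**TWO OUTCOMES ARE NOT ENOUGH:** Take the torus $(\mathbb R/2\pi\mathbb Z)^\ell$ with the distance $\frac1{2\ell}\sum_j|\theta_j-\tilde\theta_j|$, each difference being measured along the circle. For $x'=x+(\pi,\dots,\pi)$ we have $d(x,y)+d(y,x')=\pi/2$ for all $y$. The experiments $(p_x,p_{x'})$ therefore satisfy i), ii) and iii). For $\ell\ge2$ this space is not even topologically a sphere. So the invariance does not produce the Bloch sphere as long as experiments have only two outcomes.

## 4 Probabilities under small changes of the conditions

From now on $X$ is a frame space with $n\ge3$. We show that, under magnification, it looks like a Hilbert space at every point.

### 4.1 Neighbouring experiments

We need to know that nearly equal outcomes respond in nearly the same way to a small change of the condition. There is an absolute constant $C$ such that

$$|h_a(z)-h_b(z)|\le C\,r\bigl(r^{1/2}+d(a,b)^{1/3}\bigr)\qquad\text{if }a,b\perp x\text{ and }r=d(x,z).\tag{7}$$

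To prove this, complete $\{x,a\}$ to a frame by a set $B$, and put $\Phi=(h_a,h_B)$. This vector has length $\sin d(x,\cdot)$. Let $\gamma$ be a geodesic of length $\pi/2$ starting at $x$, and let $\nu(r)=\Phi(\gamma(r))/\sin r$. We first show that

$$|\nu(2r)-\nu(r)|=O(\sqrt r)\qquad\text{for }0<r\le1/10 .\tag{8}$$

Put $y=\gamma(r)$ and $z=\gamma(2r)$. Let $f\in[x,a]$ and $e\in[B]$ be feet of $y$, and put $t=d(x,f)$. Since $d(y,f)\le r$, we have $t\le2r$.

Choose $w$ on a geodesic from $f$ to $a$ with $d(f,w)=\pi/4$. Then $w\in[x,a]$, so $w\perp e$. If $y'$ is the partner of $y$ in $[f,e]$, then

$$p(w,y')\le1-p(e,y')=p(e,y)\le r^2,\qquad p(w,y)=p(w,f)-p(w,y')\ge\tfrac12-r^2 .$$

Hence $d(w,y)\le\pi/4+O(r^2)$. Since $d(a,w)=\pi/4-t$, we get $d(a,y)\le\pi/2-t+O(r^2)$. This means that $t\le h_a(y)+O(r^2)$.

Next let $f'$ be the partner of $f$ in $[x,a]$. By (6), $f'\perp y$ and $d(a,f')=t$. Therefore

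$$h_a(z)\le t+h_{f'}(z)\le h_a(y)+h_{f'}(z)+O(r^2).$$

Let $g$ be a foot of $z$ in $[y,f']$. Every $c\in B$ is orthogonal to $f'$, so (4) gives $p(c,g)\le p(c,y)$. Thus $h_B(g)\le h_B(y)$. Since $d(z,g)\le r$, we obtain

$$h_B(z)\le h_B(y)+\sin d(z,g)+O(r^3).$$

The vector $v=(h_{f'}(z),\sin d(z,g))$ has squared length

$$p_{f'}(z)+\bigl(1-p_y(z)-p_{f'}(z)\bigr)=\sin^2r,$$

and we have shown that $\Phi(z)\le\Phi(y)+v+O(r^2)$ in both components. Take the scalar product with the nonnegative unit vector $\nu(2r)$:

$$\sin2r\le\bigl(\nu(r)\cdot\nu(2r)+1\bigr)\sin r+O(r^2).$$

So $\nu(r)\cdot\nu(2r)\ge1-O(r)$, which is (8).

Now let $z\ne x$ be as in (7). Put $\delta=d(a,b)$ and $\rho=\max\{r,\delta^{2/3}\}$. If $\rho>1/10$, then (7) follows from $h_a(z),h_b(z)\le r$. Otherwise take $\gamma$ through $z$, and choose $j\ge0$ with $r_1=2^jr\in[\rho,2\rho)$. The errors in (8) form a geometric series. Summing them, for $a$ and for $b$, gives

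$$\frac{|h_a(z)-h_b(z)|}{\sin r}\le\frac{|h_a(\gamma(r_1))-h_b(\gamma(r_1))|}{\sin r_1}+O(\sqrt{r_1})\le\frac{\delta}{\sin r_1}+O(\sqrt\rho)=O(\sqrt\rho).$$

This proves (7).

### 4.2 Independent parameters

Fix $x\in X$. Let $T$ be the ultralimit of the magnified spaces $(X,kd)$ with base point $x$. Denote its metric by $D$ and its base point by $o$.

Let $X^*\supset X$ be the ultralimit without magnification. With its frames as experiments, $X$ satisfies i), ii) and (2) with $\lambda=1$. So Section 3 shows that $X^*$ is a frame space, and that its orthogonal sets are represented by orthogonal sets of $X$. Let $\Lambda$ be the set of points of $X^*$ orthogonal to $x$. Note that a sequence $(y_k)$ which represents a point of $T$ represents $x$ in $X^*$.

Let $a\in\Lambda$. If $(a_k)$ represents $a$ and $\lim kh_{a_k}(x)<\infty$, we call

$$H=\{z\in T:\ \lim k\,h_{a_k}(z_k)=0\}$$

an *$a$-plane*. Taking feet in $a_k^\perp$ and using (5), we see that $D(z,H)=\lim kh_{a_k}(z_k)$ and that this distance is attained. Likewise each point of $H$ has a representative orthogonal to $a_k$. Every $y\in T$ lies on an $a$-plane, because the pair $x,a$ can be represented by orthogonal pairs $y_k,a_k$.

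Any two $a$-planes are equidistant. Let $H$ and $H'$ be given by $(a_k)$ and $(c_k)$, and let $y,z\in H$ with $y_k\perp a_k$. Let $b_k$ be a foot of $c_k$ in $y_k^\perp$. Then $\lim k\,d(b_k,c_k)=D(y,H')$, and hence $d(a_k,b_k)\to0$. By (7), applied at $y_k$, we have $\lim kh_{b_k}(z_k)=0$. Since $h_{c_k}\le h_{b_k}+d(b_k,c_k)$, it follows that $D(z,H')\le D(y,H')$. Exchanging $y$ and $z$ gives equality.

So the $a$-planes partition $T$, and the distance $D_a(y,z)$ between the $a$-planes through $y$ and $z$ is a pseudometric. If $x,a^1,\dots,a^{n-1}$ is a frame of $X^*$, and if $a,b\in\Lambda$, then

$$D^2=\sum_iD_{a^i}^2,\qquad\quad|D_a-D_b|\le C\,d(a,b)^{1/3}D .\tag{9}$$

For the first formula, represent the frame by frames containing $y_k$, and use $\sin^2d(y_k,z_k)=\sum_i p(a^i_k,z_k)$. The second is the limit of (7).

By (9), $\bar D_a=(D^2-D_a^2)^{1/2}$ is also a pseudometric. For $y,z\in T$ there is exactly one point $w=(y|z)_a$ with

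$$D_a(w,y)=0,\qquad\bar D_a(w,z)=0,$$

namely the point nearest to $z$ on the $a$-plane through $y$. Each $a\in\Lambda$ thus splits $T$ into two factors which can be set independently.

For any pseudometric, $2D(y,w)^2+2D(w,z)^2-D(y,z)^2$ is nonnegative, and vanishes exactly when $w$ is a midpoint of $y$ and $z$. Hence $w$ is a midpoint for $D$ if and only if it is one for both $D_a$ and $\bar D_a$.

### 4.3 Linear labels for hypotheses

We now prove that *$T$ is a real Hilbert space*. Put

$$\langle y,z\rangle=\tfrac12\bigl(D(o,y)^2+D(o,z)^2-D(y,z)^2\bigr),$$

and define $\langle y,z\rangle_a$ in the same way from $D_a$. Identify $y$ with the function $\langle y,\cdot\rangle$ on $T$, and let $Z$ be the linear span of these functions. The bracket extends to a nondegenerate symmetric bilinear form on $Z$, with $o=0$ and $\langle y-z,y-z\rangle=D(y,z)^2$. We do not yet know that it is positive.

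Put $Q_ay=(y|o)_a$. Then $\langle Q_ay,z\rangle=\langle y,z\rangle_a=\langle y,Q_az\rangle$. So composition of functions with $Q_a$ extends $Q_a$ to a symmetric linear idempotent on $Z$. With $\bar Q_a=1-Q_a$ we have

$$(y|z)_a=Q_ay+\bar Q_az,\qquad\quad\sum_iQ_{a^i}=1 .\tag{10}$$

If $y_0$ is a midpoint of $y_+$ and $y_-$, call $\kappa=y_++y_--2y_0$ a *defect*. Let $W$ be the span of all defects. Each $Q_a$ preserves midpoints, and therefore maps $W$ into itself. We show in three steps that $W=0$.

*The projections commute on $W$.* Write $Q=Q_a$ and $R=Q_b$. Take two midpoint triples $(y_i)$ and $(z_j)$, and let $\kappa$ be the defect of the first. Consider the points $w_{ij}=Qy_i+\bar Qz_j$ of $T$. The point $w_{00}$ is a midpoint of each of the pairs $(w_{++},w_{--})$, $(w_{+-},w_{-+})$ and $(w_{0+},w_{0-})$. It is then also a midpoint for $D_b$. Put

$$u_\pm=Q(y_\pm-y_0),\qquad v_\pm=\bar Q(z_\pm-z_0),\qquad q(u)=\langle Ru,u\rangle .$$

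A midpoint is equally far from both ends, so

$$q(u_++v_+)=q(u_-+v_-),\qquad q(u_++v_-)=q(u_-+v_+),\qquad q(v_+)=q(v_-).$$

Subtract the second equation from the first and use the third. The result is $\langle R(u_++u_-),v_+-v_-\rangle=0$, that is,

$$\langle\bar QRQ\kappa,\,z_+-z_-\rangle=0 .$$

Any two points $z_\pm$ have a midpoint, so $\bar QRQ\kappa=0$. Exchanging the roles of $Q$ and $\bar Q$ gives $QR\bar Q\kappa=0$. Hence $RQ\kappa=QRQ\kappa=QR\kappa$.

*Neighbouring projections agree on $W$.* By (9) there is a $\delta_0>0$ such that, if $d(a,b)<\delta_0$, then $\bar D_a(o,y)=0$ implies $\bar D_b(o,y)\le\frac12D(o,y)$. The map $\bar Q_bQ_a$ of $T$ then at least halves the distance from $o$. So its powers send every function in $Z$ pointwise to zero. On $W$ it is a product of commuting idempotents and equals all its powers. It therefore vanishes there, and $Q_a=Q_bQ_a$ on $W$. By symmetry, $Q_a=Q_b$ on $W$.

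*There are no defects.* A geodesic from $a^i$ to $a^j$ lies in $[a^i,a^j]\subset\Lambda$. Following it in small steps, we find that all the $Q_{a^i}$ agree on $W$. By (10), the idempotent $Q_{a^1}$ acts on $W$ as multiplication by $1/(n-1)$. Since $n\ge3$, this forces $W=0$.

Thus $T$ contains $0$ and is closed under $(y,z)\mapsto(y+z)/2$. Every integer combination of its points can then be written as $2^j(y-z)$ with $y,z\in T$, so the form is nonnegative on it. By continuity in the coefficients the form is nonnegative on $Z$. Being nondegenerate, it is an inner product.

Since $T$ is complete, it is convex. Geodesics through $x$ can be prolonged by $\pi/4$ to both sides, so every point of $T$ lies on an isometric copy of $\mathbb R$ through $o$. In an inner product space this is a straight line. Hence $T=Z$. It is a Hilbert space, and the $Q_a$ are orthogonal projections.

The kernel $\langle y,z\rangle$ is the classical one of Schoenberg [9]. The idea that product decompositions in general position force Euclidean geometry is due, for metric spaces, to Foertsch and Lytchak [10]. Their theorem assumes finite affine rank, which we do not have at this stage. In its place we used the continuous passage from one outcome to an exclusive one, and this is where the third outcome was needed.

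## 5 Probabilities under large changes of the conditions

### 5.1 The product rule

Let $\gamma$ be a geodesic of length $\pi/2$ from $e$ to $f$, and let $b\perp e$. We claim that

$$p(b,\gamma(t))=p(b,f)\sin^2t .\tag{11}$$

Fix $x$ and a nonempty orthogonal set $S$, and put $\chi=\arccos h_S$. The function $F(y)=\lim k(\chi(y_k)-\chi(x))$ is 1-Lipschitz on $T$. If $0<p_S(x)<1$, then $x$ lies inside a geodesic of length $\pi/2$ along which $\chi$ rises from $0$ to $\pi/2$. So there is a unit vector $w\in T$ with $F(sw)=s$ for all real $s$. Then

$$s-|y-sw|\le F(y)\le|y+sw|-s,$$

and $s\to\infty$ gives $F(y)=\langle y,w\rangle$. Consequently $p_S$ has a gradient $g_S\in T$:

$$\lim k\bigl(p_S(y_k)-p_S(x)\bigr)=\langle y,g_S\rangle,\qquad|g_S|^2=4p_S(x)(1-p_S(x)).$$

If $p_S(x)$ is 0 or 1, this holds with $g_S=0$, because $p_S=\cos^2\chi$ and $\chi$ is Lipschitz. Since $g_{\{e,b\}}=g_e+g_b$, comparing squared lengths gives

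$$\langle g_e,g_b\rangle=-4p_e(x)p_b(x).$$

Now take $x=\gamma(t)$ with $0<t<\pi/2$, and let $u\in T$ be the unit vector represented by $\gamma(t+1/k)$. We have $\langle u,g_e\rangle=-\sin2t=-|g_e|$, so $u=-g_e/\sin2t$. Wherever the Lipschitz function $p_b\circ\gamma$ is differentiable, its derivative is therefore

$$\langle u,g_b\rangle=2\,p_b(\gamma(t))\cot t .$$

Integration gives (11).

If $f$ is a foot of $z$ in a line, then $z$ lies on a geodesic which joins $f$ to a point $e$ orthogonal to the whole line. So (11) yields

$$p(y,z)=p(y,f)\,p(f,z)\qquad\text{for every }y\text{ in the line}.\tag{12}$$

### 5.2 The interference term

Fix $x$ again, and call a geodesic of length $\pi/2$ starting at $x$ a *meridian*. Every unit vector $u\in T$ is represented by $\gamma_k(1/k)$ for some meridians $\gamma_k$. Their end points define a point $a\in\Lambda$, and every $a\in\Lambda$ arises in this way. If $b\in\Lambda$ is represented by $b_k\perp x$, then (11) gives

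$$|Q_bu|^2=\lim k^2\,p(b_k,\gamma_k(1/k))=p(a,b).\tag{13}$$

So $u$ lies in exactly one of the nonzero subspaces $T_b=Q_bT$, namely in $T_a$. By polarization, $Q_aQ_bQ_a=p(a,b)Q_a$.

Take $a\perp b$ in $\Lambda$ and put $E=Q_a+Q_b$. For $c\in[a,b]$, equations (6) and (13) give $Q_c+Q_{c'}=E$. Put $J_c=Q_c-Q_{c'}$. For two points $c,e$ of the line,

$$J_cJ_e+J_eJ_c=2\,(Q_cJ_eQ_c-Q_{c'}J_eQ_{c'})=2\,(2p(c,e)-1)\,E .\tag{14}$$

On the real span $\mathcal J$ of these symmetric operators, the formula $JJ'+J'J=2(J,J')E$ therefore defines an inner product, with $(J_c,J_e)=\cos2d(c,e)$. Along a geodesic $\gamma$ from $a$ to $b$ we must then have

$$J_{\gamma(s)}=\cos2s\;J_a+\sin2s\;J_{\gamma(\pi/4)} .$$

Hence, for $f$ in the line, $p(f,\gamma(s))$ is a linear combination of $\cos^2s$, $\sin^2s$ and $\cos s\sin s$.

Since $n\ge3$, every line of $X$ is orthogonal to some point $x$. So this conclusion holds for every geodesic of length $\pi/2$ in $X$. By (12) it remains true when $f$ is replaced by any point of $X$.

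Now let $\gamma$ and $\sigma$ be any two meridians, with end points $a$ and $b$. The function $G(s,t)=p(\gamma(s),\sigma(t))$ is such a combination in each variable. By (11), $G(0,t)=\cos^2t$ and $G(\pi/2,t)=p(a,b)\sin^2t$, and the same holds with the variables exchanged. These values fix all coefficients but one:

$$G(s,t)=\cos^2s\cos^2t+p(a,b)\sin^2s\sin^2t+2c\,\cos s\cos t\sin s\sin t .\tag{15}$$

Setting $s=t=\pi/4$ shows that $|c|\le2$.

Let the meridians $\gamma_k$ and $\sigma_k$ represent unit vectors $u\in T_a$ and $v\in T_b$. Equation (15) at $s=t=1/k$ gives $|u-v|^2=2-2\lim c_k$, so $\lim c_k=\langle u,v\rangle$. Let $y(s,u)$ be the point of $X^*$ represented by $\gamma_k(s)$. Then

$$p\bigl(y(s,u),y(t,v)\bigr)=\cos^2s\cos^2t+p(a,b)\sin^2s\sin^2t+2\langle u,v\rangle\cos s\cos t\sin s\sin t .\tag{16}$$

This is the law of interference. It shows in particular that $y(s,u)$ does not depend on the choice of the meridians. Every point of $X^*$ has the form $y(s,u)$.

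### 5.3 The possible number systems

Take again $a\perp b$ in $\Lambda$, and let $\mathcal J_0$ be the orthogonal complement of $J_a$ in $\mathcal J$. Each $J\in\mathcal J_0$ anticommutes with $J_a=Q_a-Q_b$. So it exchanges $T_a$ and $T_b$, and it multiplies lengths by $|J|$.

Let $u\in T_a$ and $v\in T_b$ be unit vectors. Their sum lies in some $T_c$, and (13) gives $p(a,c)=p(b,c)=1/2$. Thus $c\in[a,b]$ and $J_c\in\mathcal J_0$. From $J_c(u+v)=u+v$ we get $J_cu=v$.

Fix unit vectors $u_0\in T_a$ and $J_0\in\mathcal J_0$. By what we have just seen, $J\mapsto J_0Ju_0$ is a linear isometry of $\mathcal J_0$ onto $T_a$. Define a product on $T_a$ by

$$(J_0Ju_0)\circ u=J_0Ju .$$

It is bilinear, it has the two-sided unit $u_0$, and $|w\circ u|=|w||u|$. A real algebra with a unit and a multiplicative norm is isomorphic to $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. This is Hurwitz's theorem, in the form of Urbanik and Wright [11], which does not presuppose finite dimension. So $T_a$ and $T_b$ have a common dimension $m\in\{1,2,4,8\}$. By (10), $\dim T=(n-1)m$, so $m$ does not depend on $a$.

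The unit spheres of the $T_a$ partition the unit sphere of $T$. By (13) they are parallel: all points of one have the same distance from any other. We now use the theorem that *every fibration of a round sphere by parallel great subspheres, of positive dimension and codimension, is congruent to a Hopf fibration* [12,13]. The Hopf fibrations are those of the unit spheres of $\mathbb C^j$, $\mathbb H^j$ and $\mathbb O^2$ by the level sets of $u\mapsto uu^*$. For $m=1$ the same description holds trivially with $\mathbb R^j$.

We may therefore identify $T$ with $\mathbb K^{n-1}$, where $n=3$ if $\mathbb K=\mathbb O$. The squared cosine of the distance between the Hopf fibres through $u$ and $v$ is $uu^*\cdot vv^*$. By (13), this is $p(a,b)$. Now put

$$\psi=(\cos s,\;u\sin s),\qquad\psi'=(\cos t,\;v\sin t).$$

The right side of (16) is exactly $\psi\psi^*\cdot\psi'\psi'^*$. Thus $y(s,u)\mapsto\psi\psi^*$ is an isometry of $X^*$ onto $\mathbb KP^{n-1}$. In particular $X^*$ is compact. Its complete subspace $X$ is then compact too, and so $X=X^*$.

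To summarize, *every frame space with $n\ge3$ is a quantum model*. Relations of the type (14) are familiar from the work of Wong and Wolf on isoclinic subspaces [12]. Here they have come from the probabilities.

### 5.4 Return to the three demands

Let $X$ satisfy i), ii) and iii). By Section 3, the ultralimit of the constant sequence $X$ is a frame space, and hence a quantum model. As above, compactness shows that it equals $X$. By (3), every outcome has the form $p_e$, so every experiment is given by a frame. Repeated use of ii) shows that every frame is an experiment.

Conversely, a quantum model is a frame space. The feet are the normalized orthogonal projections. In the octonionic plane, the only nontrivial case of (F2) is the prolongation of geodesics to length $\pi/2$ [6]. So i) and ii) hold. By (5), $\arccos\sqrt P$ is the distance from the set $\{P=1\}$, and its greatest rate of decrease is 1. This is iii), and part (a) is proved.

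Suppose that (b) fails for some $\eta$. Then there are spaces $X_k$, with $\lambda_k\to1$, none of which admits the required map. Their ultralimit $M$ is a quantum model. Choose a finite $\varepsilon$-net $\{x^j\}$ in $M$, with representatives $x^j_k$. These form a $2\varepsilon$-net in $X_k$, since otherwise a sequence of omitted points would contradict the choice of the net. Their mutual distances are within $\varepsilon$ of the limits.

Send each point of $X_k$ to an $x^j$ for which $x^j_k$ is nearest to it. This map has $\varepsilon$-dense image and changes distances by at most $5\varepsilon$. By (3), it reproduces the probability of every outcome within $5\varepsilon+(\lambda_k-1)\pi/2$. For $\varepsilon<\eta/5$ we have a contradiction. This proves (b).

## 6 Coincidences

The three demands cannot distinguish between the number systems, since all the quantum models satisfy them. One further assumption, about the coincidence experiments considered in [2], will do so.

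Let two sites have spaces of conditions $X_A$ and $X_B$, which satisfy i), ii), iii) with $n=2$. At this stage they might be the tori of Section 3. Let the joint space $X$ satisfy the demands with $n=4$. We assume that independent settings $a$ and $b$ give a condition $ab\in X$, with

$$p(ab,\tilde a\tilde b)=p(a,\tilde a)\,p(b,\tilde b).\tag{17}$$

We also assume that every outcome probability on $X$ is a linear combination of the $p_{ab}$. This says that coincidence counts determine all predictions, even when the condition fluctuates from trial to trial.

*Then $X=\mathbb CP^3$, and both $X_A$ and $X_B$ are round two-dimensional spheres.*

By the theorem, $X=\mathbb KP^3$ with $m=\dim\mathbb K\in\{1,2,4\}$. Its lines are round spheres of dimension $m$. By Section 3, $p=\cos^2d$ on $X_A$, with $d\le\pi/2$. So for fixed $b$, the map $a\mapsto ab$ embeds $X_A$ isometrically in a line.

The image is a compact length space. It therefore contains the shorter great arc between any two of its points which are not antipodal. It also contains the antipode of each of its points. Hence it is a great subsphere, of some dimension $m_A$ with $1\le m_A\le m$. The same holds for $X_B$.

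The kernel $p$ on $X_A$ has rank $m_A+2$. By (17), the matrices $ab$ span a space of dimension $(m_A+2)(m_B+2)$. They must span all Hermitian $4\times4$ matrices over $\mathbb K$, so

$$(m_A+2)(m_B+2)=4+6m .$$

The right side is 10, 16 or 28, and each factor on the left lies between 3 and $m+2$. The only solution is $m=m_A=m_B=2$.

This way of counting parameters is due to Araki and Wootters [14], and was used by Hardy [15]. Here it also yields the two polar coordinates which Summhammer associates with a yes-no experiment.

## 7 Discussion

The first point concerns the role of the invariance. Take $X=\mathbb CP^{n-1}\times\mathbb CP^{n-1}$. Let an experiment consist of a frame in each factor, and let its $i$-th probability be the average of the two $i$-th Born probabilities. This example is smooth, compact and homogeneous, and it satisfies i) and ii). But it is not a quantum model. Demand iii) is what excludes it.

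The second point is the relation to other arguments from statistical distance. Wootters [4] evaluates that distance in a given Hilbert space. Lax [16] has recently derived Born's rule from calibration and an upper bound on the Fisher information. His result covers $n=2$ and needs only an inequality, but it takes $\mathbb CP^{n-1}$ and its metric as given. Goyal [17] reconstructs the formalism from information geometry together with complementarity, measurement simulability and gauge invariance. Zilly [18] starts from a distinguishability kernel and a closure principle which supplies symmetries. In our theorem the space and its metric are unknown, and the symmetries appear only with the conclusion.

There are also characterizations from other premises. Alfsen and Shultz [19] work with a convex set of states equipped with filters. Landsman [20] works with transition probabilities and postulates that two-level subspaces are two-spheres. The operational reconstructions [15,21,22] assume a finite-dimensional convex set of states and a large group of reversible transformations. None of these is assumed here. Even the symmetry of the transition probability, and its independence of the experiment in which an outcome occurs, follow from (3).

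If $X$ were known to be a closed smooth Riemannian manifold, the prolongation of geodesics would make it a Blaschke manifold [6]. A preprint of 2026 announces a proof that all such manifolds are the standard spheres and projective spaces [23]. We have not used this. Most of our work lay in obtaining a Euclidean infinitesimal geometry in the first place, and the tori of Section 3 show that prolongation alone does not provide it.

Finally, the result has limits. As in [2], the uncertainty (1) is the leading term for large $N$. The number of outcomes is finite. Demands i) and ii) are assumptions about the available experiments, and do not follow from statistics. The proof of (b) gives no explicit value of $\lambda$.

## 8 Conclusion

We asked which spaces of conditions allow every yes-no question to be answered with an uncertainty that depends on the number of trials alone. For elementary experiments with at least three outcomes, these are exactly the real, complex and quaternionic projective spaces and the octonionic plane, with Born's rule. Small violations of the invariance allow only small departures from these models. With two outcomes there are other solutions. They disappear, together with the non-complex ones, when two sites form a joint system which obeys the same demands and is determined by coincidence counts.
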